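\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\chiS}{\chi^{\mathrm{max,Shilov}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
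\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Arc coordinates in every rank]{Arc coordinates for maximal and positive representations in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct arc coordinates on the whole space of maximal Shilov hyperbolic representations, for every compact oriented hyperbolic surface with boundary and every simple Hermitian Lie group. For $\Sp(2n,\R)$ they consist of an arbitrary invertible matrix for each arc of a hexagon decomposition, modulo an orthogonal matrix for each hexagon. The singular values of the matrix give the vectorial length of the arc. Magnani had obtained arc coordinates on a subset of codimension two, for a pair of pants and $\PSp(4,\R)$. Our main step is a higher rank version of the fact that three alternating sides determine a right-angled hexagon. The proof applies to all $\Theta$-positive representations with loxodromic boundary, including Hitchin representations.
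\end{abstract}

\maketitle

\section{Introduction}

\subsection{The space of maximal representations}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and negative Euler characteristic, and let $\Gamma=\pi_1(\Sigma)$. For a Hermitian Lie group $G$, a representation $\Gamma\to G$ is \emph{maximal} if its Toledo invariant is as large as possible. These representations generalize holonomies of hyperbolic structures. Burger, Iozzi and Wienhard \cite{BIW10} proved that they are discrete and faithful, and characterized them by a monotone equivariant map from the circle to the Shilov boundary.

Geodesic boundary corresponds to asking that peripheral elements be \emph{Shilov hyperbolic}, that is, have an attracting fixed point in the Shilov boundary. We write $\chiS(\Gamma,G)$ for the space of conjugacy classes of maximal representations with this property. For $G=\Sp(2n,\R)$ they are the maximal representations that are Anosov, and all their nontrivial elements are Shilov hyperbolic \cite{Str15,FP20}.

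Such a representation into $\Sp(2n,\R)$ attaches an $\R$-tube of the Siegel space to each boundary component of the universal cover. An essential arc $a$ of $\Sigma$ then determines a common perpendicular of two tubes \cite{FP20}. Its \emph{vectorial length} $\ell_a$ lies in
\[
\overline{\mathfrak a}=\{(\ell_1,\dots,\ell_n)\mid \ell_1\geq\dots\geq\ell_n>0\}.
\]

\subsection{The results}

Cut $\Sigma$ along a set $E$ of $3|\chi(\Sigma)|$ disjoint arcs into a set $F$ of $2|\chi(\Sigma)|$ hexagons. The lengths of the arcs identify Teichm\"uller space with $\R_{>0}^E$ \cite{Ush99,Luo07}. These are the classical \emph{arc coordinates}. They exist because three alternating sides of a right-angled hexagon can have any lengths, and these lengths determine the hexagon.

Fenchel--Nielsen coordinates were extended to maximal representations by Strubel \cite{Str15}. Shear coordinates were extended to split groups by Fock and Goncharov \cite{FG06}, to maximal representations into $\Sp(2n,\R)$ in \cite{AGRW}, and to all positive representations in \cite{GRW}. The study of arc coordinates in higher rank was begun by Magnani \cite{Mag}. She parametrized right-angled hexagons in the Siegel space of rank two by three vectors and two angles. She also showed that, when the other parameters are fixed, the map from her third vector to the length of the third side can fail to be injective or surjective \cite[Section 5]{Mag}. This prevented the gluing of arbitrary hexagons. By reflecting a single hexagon she parametrized, for the pair of pants, an $8$-dimensional subset $\chi^{\mathcal S}$ of the $10$-dimensional space $\chiS(\Gamma,\PSp(4,\R))$.

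We show that the three side lengths are free parameters, in every rank, once the angles are chosen differently.

\begin{introthm}[see \ref{hexthm} and \ref{algthm}]
The space of ordered right-angled hexagons in the Siegel space of rank $n$, up to $\PSp(2n,\R)$, is homeomorphic to $\Sym^+(n,\R)^3/\OO(n)$. The eigenvalues of the $i$-th matrix are $\sinh(\ell_1/2),\dots,\sinh(\ell_n/2)$, where $\ell$ is the vectorial length of the $i$-th of three alternating sides.
\end{introthm}

The parametrization comes with frames along the three sides that depend analytically on the hexagon. We use them to glue, and obtain our main result. Denote by $h(a)$ and $h'(a)$ the hexagons on the two sides of an arc $a$.

\begin{introthm}[see \ref{mainthm} and \ref{spcor}]
For every $\Sigma$, every hexagon decomposition and every $n\geq1$ there is a homeomorphism
\[
\chiS(\Gamma,\Sp(2n,\R))\ \cong\ \GL(n,\R)^E\big/\OO(n)^F,
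\]
where $(k_h)\in\OO(n)^F$ acts by $M_a\mapsto k_{h(a)}^{-1}M_ak_{h'(a)}$. The singular values of $M_a$ are the entries of $\sinh(\ell_a/2)$. For $\PSp(2n,\R)$ the same holds with $\GL(n,\R)/\{\pm\Id\}$ in place of $\GL(n,\R)$.
\end{introthm}

So the vectorial lengths of the arcs can be prescribed arbitrarily in each connected component, and they determine the representation up to a compact set of angles. The hypothesis on the boundary cannot be removed, since every representation glued from right-angled hexagons satisfies it (Lemma \ref{boundarylem}).

The proof uses little about the symplectic group. We give it for all groups with a $\Theta$-positive structure in the sense of Guichard and Wienhard \cite{GW}.

\begin{introthm}[see \ref{mainthm} and \ref{hermthm}]
Let $G$ be a connected simple Lie group with finite centre.
\begin{enumerate}
\item If $G$ is Hermitian, of tube type or not, then $\chiS(\Gamma,G)\cong L^E/K^F$. Here $L$ is the stabilizer of a transverse pair in the Shilov boundary, and $K\subset L$ is the stabilizer of a maximal triple.
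\item If $G$ has a $\Theta$-positive structure, the space of conjugacy classes of positive representations with loxodromic boundary is homeomorphic to $(\UU^F\times L^E)/K^F$. Here $L$ is the normalizer of the positive semigroup in the Levi factor, $K\subset L$ is maximal compact, and $\UU/K$ is the configuration space of positive triples.
\end{enumerate}
In both cases the length of an arc is given by the polar part of its coordinate in $L$.
\end{introthm}

Outside the Hermitian case, the length of an arc is the vector of Definition \ref{deflength}, and we do not claim that it is a distance in the symmetric space. For Hitchin representations the theorem says that the lengths of the arcs and the triangle invariants of the hexagons are global coordinates, subject to no inequality (Corollary \ref{hitchin}).

Finally we extend to every rank Magnani's theorem on the group $W_3=\langle s_1,s_2,s_3\mid s_i^2=1\rangle$. Let $\Sym^*(n,\R)$ be the set of invertible symmetric matrices.

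\begin{introthm}[see \ref{W3thm}]
The space $\chi^{\max}(W_3,\PSp^\pm(2n,\R))$ is homeomorphic to the quotient of $(\Sym^*(n,\R)/\{\pm1\})^3$ by $\OO(n)$. It has $(\lfloor n/2\rfloor+1)^3$ connected components.
\end{introthm}

In suitable arc coordinates, $\chi^{\mathcal S}$ is the image of the triples of symmetric matrices (Proposition \ref{chiSprop}).

Several ingredients come from earlier work. Tubes and their common perpendiculars are due to Burger--Pozzetti \cite{BP17} and Fanoni--Pozzetti \cite{FP20}. Gluing along the dual tree follows \cite{FG06,AGRW,GRW}. The last two papers obtain quotients of the same shape for \emph{framed} representations, with shears as coordinates. There the Shilov hyperbolic locus is cut out by spectral inequalities, and the length of an arc depends on all the shears around its two ends. What is new here is that the lengths themselves are free coordinates. In the split case the map $\pi$ below is the potential of Goncharov and Shen \cite{GS15}, which Huang and Sun \cite{HS} relate to simple root lengths. The contraction in Lemma \ref{conelem}(i) is classical in the theory of Riccati equations \cite{Bou93}, and the proof of Theorem \ref{hexthm} is a deformation argument in the style of Ehresmann and Moser.

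\subsection{Organization of the paper}

Section \ref{prelim} fixes notation and states the facts that we quote. Section \ref{quad} defines the length of a side. Section \ref{hex} parametrizes hexagons, and Section \ref{disc} gives an algebraic variant for the Siegel space. Section \ref{refl} treats $W_3$. In Section \ref{reps} we glue hexagons and prove the main theorem.

\section{Preliminaries}\label{prelim}

\subsection{The Siegel space}\label{siegel}

The group $\Sp(2n,\R)$ acts by fractional linear transformations on the Siegel space $\X=\Sym(n,\R)+i\,\Sym^+(n,\R)$. The Shilov boundary is the set of Lagrangians of $\R^{2n}$. Those transverse to a fixed Lagrangian $\infty$ are identified with symmetric matrices. We write $X<Y$ if $Y-X$ is positive definite. A tuple of Lagrangians is \emph{maximal} if it can be moved to $(\infty,X_1,X_2,\dots)$ with $X_1<X_2<\cdots$.

The $\R$-tube with endpoints $g\cdot0$ and $g\cdot\infty$ is the image under $g$ of $\Y_{0,\infty}=i\,\Sym^+(n,\R)$. If $(x,y,x',y')$ is maximal, exactly one tube is orthogonal to both $\Y_{x,y}$ and $\Y_{x',y'}$, and it meets each in one point. Its \emph{vectorial length} is the Weyl chamber valued distance between these points. For the quadruple
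\begin{equation}\label{model}
(D,-D,-\Id,\Id),\qquad D=\diag(e^{\ell_1},\dots,e^{\ell_n}),\quad \ell\in\overline{\mathfrak a},
\end{equation}
the perpendicular is $\Y_{0,\infty}$ and its vectorial length is $\ell$. See \cite{FP20} for these facts.

An ordered right-angled hexagon amounts to a maximal sextuple $(x_1,y_1,x_2,y_2,x_3,y_3)$ \cite[Section 4.1]{Mag}. Its six tubes are the $\Y_{x_i,y_i}$ and their three common perpendiculars. By its \emph{$i$-th side} we mean the perpendicular between $\Y_{x_i,y_i}$ and $\Y_{x_{i+1},y_{i+1}}$, with indices modulo $3$.

\subsection{Positive structures}\label{pos}

A reader interested only in the symplectic group may keep Example \ref{spex} in mind. In that case the facts quoted below are elementary.

Let $G$ be a connected simple Lie group with finite centre and with a $\Theta$-positive structure \cite{GW}. Split groups and Hermitian groups of tube type are examples. Let $\F$ be the corresponding flag variety, and let $\infty,0\in\F$ be the standard transverse flags. Let $L_\Theta$ be their common stabilizer and $U$ the unipotent radical of the stabilizer of $\infty$. The group $U$ acts simply transitively on the flags transverse to $\infty$. Its Lie algebra is generated by the subspace $V=\bigoplus_{\alpha\in\Theta}\mathfrak u_\alpha$, and its abelianization is an $L_\Theta$-equivariant homomorphism $\pi:U\to V$. We put $\pi(u\cdot0)=\pi(u)$, so that
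\begin{equation}\label{affine}
\pi(ul\cdot z)=\pi(u)+l\cdot\pi(z)\qquad(u\in U,\ l\in L_\Theta,\ z\text{ transverse to }\infty).
\end{equation}

The positive structure is an open semigroup $U^{>0}\subset U$. Let $L$ be its normalizer in $L_\Theta$, which is an open subgroup. A tuple of at least three flags is \emph{positive} if it has the form
\begin{equation}\label{postuple}
g\cdot(\infty,\ 0,\ u_1\cdot0,\ u_1u_2\cdot0,\ \dots),\qquad g\in G,\ u_j\in U^{>0}.
\end{equation}
We use the following facts from \cite{GW}; see also the summary in \cite[Section 2.3]{GRW}.
\begin{itemize}
\item[(P1)] The set $\Omega=\pi(U^{>0})$ is a symmetric cone in $V$. The group $L$ acts transitively on it, and the stabilizers are maximal compact subgroups of $L$.
\item[(P2)] Positivity of tuples is an open condition, preserved by cyclic permutations and by passing to subtuples. The element $g$ in \eqref{postuple} is unique up to right multiplication by $L$.
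\item[(P3)] There is a homomorphism $q:\SL(2,\R)\to G$ with $q\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=\exp(\one)\in U^{>0}$ for some $\one\in\Omega$. The element $dq(\diag(1,-1))$ has centralizer $L_\Theta$ and $2$-eigenspace $V$. The element $w=q\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ exchanges $0$ with $\infty$ and $U^{>0}\cdot0$ with $(U^{>0})^{-1}\cdot0$. In particular it normalizes $L$. Its square is central.
\end{itemize}
For a Hermitian group of tube type, $\F$ is the Shilov boundary, $\pi$ is an isomorphism, and positive tuples are maximal tuples.

An element $g\in G$ is \emph{loxodromic} if it is conjugate to some $l\in L_\Theta$ whose eigenvalues on $V$ all have modulus greater than $1$. We call such an $l$ \emph{expanding}. Being loxodromic is an open condition, and in tube type it means being Shilov hyperbolic. A loxodromic $g$ has an attracting flag $x$ and a repelling flag $y$. They are transverse and depend analytically on $g$, and $g^m z\to x$ for every $z$ transverse to $y$. An element $ul\in UL_\Theta$ is loxodromic with attracting flag $\infty$ if and only if $l$ is expanding.

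\subsection{The geometry of the cone}

Let $K$ be the stabilizer of $\one$ in $L$. It centralizes two members of the $\mathfrak{sl}_2$-triple of $q$, hence the whole image of $q$, and in particular $w$. By Mostow's theorem there is a Cartan involution $\tau$ of $G$ that fixes $K$ and induces $g\mapsto g^{-\top}$ on the image of $q$. It gives a Cartan decomposition $L=\exp(\mathfrak p)K$. For $T\in\Omega$ let $[T]$ be the element of $\exp(\mathfrak p)$ with $[T]\cdot\one=T$.

The space $V$ is a Euclidean Jordan algebra with unit $\one$ and positive cone $\Omega$ \cite{FK94}. Thus elements of $\Omega$ have inverses and eigenvalues, and the eigenvalues are $K$-invariant. Write $S<T$ if $T-S\in\Omega$, and $S\leq T$ if $T-S\in\overline\Omega$. We give $\Omega$ its standard Riemannian metric $|v|_T=|P(T)^{-1/2}v|$, where $P$ is the quadratic representation and $|v|^2=\operatorname{tr}(v^2)$. It is a symmetric space of nonpositive curvature, and linear automorphisms of $\Omega$ are isometries. Inversion reverses the order, is the geodesic symmetry at $\one$, and satisfies $(l\cdot T)^{-1}=\tau(l)\cdot T^{-1}$.

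The involution $\mathrm{Ad}(w^{-1})\circ\tau$ fixes the image of $dq$ pointwise and preserves $L$. It therefore restricts to a linear involution $\iota$ of $V$ that fixes $\one$ and preserves $\Omega=L\cdot\one$. Put $\sigma(T)=\iota(T^{-1})$. Then $\sigma$ is an order-reversing isometric involution of $\Omega$, and
\begin{equation}\label{sigma}
\sigma(l\cdot T)=(w^{-1}lw)\cdot\sigma(T).
\end{equation}

\begin{example}\label{spex}
Let $G=\Sp(2n,\R)$. Then $U=V=\Sym(n,\R)$ acts by translations and $U^{>0}=\Omega=\Sym^+(n,\R)$. The group $L=\GL(n,\R)$ is embedded by $l\mapsto\diag(l,l^{-\top})$ and acts by $l\cdot T=lTl^\top$. We have $\one=\Id$, $K=\OO(n)$, $[T]=T^{1/2}$, $w\cdot X=-X^{-1}$, $\iota=\mathrm{id}$ and $|v|_T^2=\operatorname{tr}(T^{-1}vT^{-1}v)$. For $\PSp(2n,\R)$ one divides $L$ and $K$ by $\{\pm\Id\}$.
\end{example}

\begin{lem}\label{conelem}
Let $S,T\in\Omega$.
\begin{itemize}
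\item[(i)] If $S<T$, then $|v|_T<|v|_S$ for all $v\neq0$.
\item[(ii)] If $l\in L$ and $l\cdot T>T$, then $l$ is expanding.
\item[(iii)] There is a linear map $Y_{S,T}:V\to\mathrm{Lie}(L)$, depending analytically and $L$-equivariantly on $(S,T)$, such that
\[
Y_{S,T}(v)\cdot S=v,\qquad |Y_{S,T}(v)\cdot T|_T=|v|_S .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume $S=\one$. The eigenvalues $t_j$ of $T$ then exceed $1$. The operator $P(T)$ is self-adjoint and its eigenvalues are of the form $t_jt_k$.

(ii) We have $l^{-1}\cdot T\leq cT$ for some $c<1$. So $l^{-1}$ contracts the norm with unit ball $\{v\mid -T\leq v\leq T\}$.

(iii) Suppose first that the midpoint of $S$ and $T$ is $\one$, that is, $S=T^{-1}$. The map $\mathfrak p\to V$, $Y\mapsto Y\cdot S$, is injective because the stabilizer of $S$ is compact. It is bijective because the dimensions agree. Let $Y_{S,T}$ be its inverse. Inversion is an isometry that carries the curve $\exp(tY)\cdot S$ to $\exp(-tY)\cdot T$, which gives the equality of norms. The construction is $K$-equivariant, so it extends $L$-equivariantly to all pairs. It is analytic because the midpoint is an analytic function of $(S,T)$.
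\end{proof}

\subsection{Frames}

Let $B$ be a cyclically ordered set with at least three elements. A map $x:B\to\F$ is \emph{positive} if it sends cyclically ordered tuples to positive tuples. Fix such a map.

\begin{definition}
Let $b\neq b'$ in $B$, and let $g\in G$ satisfy $g\cdot(\infty,0)=(x_b,x_{b'})$. For $d\neq b$ define $u_d\in U$ by $x_d=gu_d\cdot0$. We call $g$ a \emph{frame at $(b,b')$} if $u_d^{-1}u_{d'}\in U^{>0}$ whenever $(b,d,d')$ is cyclically ordered.
\end{definition}

\begin{lem}\label{framelem}
The frames at $(b,b')$ form a single coset $gL$. They do not change if $x$ is restricted to a subset that contains $b$, $b'$ and a third element. Moreover, if $g$ is such a frame:
\begin{itemize}
\item[(i)] $gu_d$ is a frame at $(b,d)$, and $gw$ is a frame at $(b',b)$;
\item[(ii)] if $B$ is finite and $b$ is the successor of $b'$, then inserting a flag of $gU^{>0}\cdot0$ between $x_{b'}$ and $x_b$ gives a positive tuple.
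\end{itemize}
\end{lem}

\begin{proof}
By definition $g\mapsto gu_d$ is a bijection from frames at $(b,b')$ to frames at $(b,d)$, and it commutes with right multiplication by $L$. If $B$ is finite and $d$ is the successor of $b$, the frames at $(b,d)$ form one coset by (P2). A frame remains a frame after restriction, so the coset does not depend on the finite subset. This also settles the case of infinite $B$. The claim on $gw$ can now be checked on three elements, where it is part of (P3). Statement (ii) follows from \eqref{postuple}.
\end{proof}

The open set $\Diamond(d,d')=gU^{>0}\cdot0$, where $g$ is a frame at $(d',d)$, is the \emph{diamond} from $x_d$ to $x_{d'}$. We quote one more fact, the proper inclusion of diamonds \cite[Section 3]{GLW}.
\begin{itemize}
\item[(P4)] If $(d_0,d_1,d_2,d_3)$ is cyclically ordered, the closure of $\Diamond(d_1,d_2)$ is contained in $\Diamond(d_0,d_3)$.
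\end{itemize}

\section{Parameters for quadruples}\label{quad}

Let $x=g\cdot\infty$. We say that two flags $y,\tilde y$ transverse to $x$ are equivalent if $\pi(g^{-1}y)=\pi(g^{-1}\tilde y)$. By \eqref{affine} this does not depend on $g$. An \emph{axis} is a pair $(x,y)$ of transverse flags, with $y$ taken up to equivalence. In tube type equivalence is equality, and an axis is a tube with ordered endpoints.

Let $(x_b,y_b)_{b\in B}$ be a family of axes such that $x$ is positive. For a frame $g$ at $(b,b')$ put
\[
T(g)=-\pi(g^{-1}y_b).
\]
The family is \emph{positive} if $T(g)\in\Omega$ for all frames at all pairs. In that case we also put $S(g)=\sigma(T(gw))$. The frame $g$ and the pair $(S(g),T(g))$ determine the two axes indexed by $b$ and $b'$. Since $w^2$ is central, \eqref{affine} and \eqref{sigma} give
\begin{equation}\label{change}
S(gl)=l^{-1}\cdot S(g),\qquad T(gl)=l^{-1}\cdot T(g)\qquad(l\in L).
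\end{equation}
A frame $g$ is \emph{balanced with parameter $A\in\Omega$} if $(S(g),T(g))=(A^{-1},A)$.

\begin{lem}\label{ballem}
The balanced frames at $(b,b')$ form a single coset of $K$. If $g$ is balanced with parameter $A$ and $k\in K$, then $gk$ has parameter $k^{-1}\cdot A$, and $gkw$ is balanced at $(b',b)$ with parameter $\iota(k^{-1}\cdot A)$.
\end{lem}

\begin{proof}
A frame is balanced exactly when the midpoint of $S(g)$ and $T(g)$ is $\one$. The first two claims therefore follow from \eqref{change}. Being balanced is also equivalent to $T(gw)=\iota T(g)$. This condition is symmetric in $g$ and $gw$, because $\iota^2=\mathrm{id}$ and $T(gw^2)=T(g)$.
\end{proof}

\begin{definition}\label{deflength}
Let $A$ be the parameter of a balanced frame at $(b,b')$. List its eigenvalues $a_j$ in decreasing order within each irreducible factor of $\Omega$. The \emph{length} of $(b,b')$ is the vector with entries $\ell_j=2\arcsinh a_j$.
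\end{definition}

\begin{prop}\label{lengthprop}
In the Siegel space the length of $(b,b')$ is the vectorial length of the common perpendicular of the two tubes.
\end{prop}

\begin{proof}
In a balanced frame the quadruple $(x_b,y_b,x_{b'},y_{b'})$ becomes
\begin{equation}\label{balanced}
(\infty,\,-A,\,0,\,A^{-1}),
\end{equation}
and we may assume $A=\diag(a_1,\dots,a_n)$. In the hyperbolic plane, the distance $\delta_j$ between the geodesics $(\infty,-a_j)$ and $(0,a_j^{-1})$ satisfies $\cosh\delta_j=1+2a_j^2$. Hence $\delta_j=\ell_j$. An element of the subgroup $\SL(2,\R)^n$ therefore carries \eqref{balanced} to \eqref{model}.
\end{proof}

\section{Parameters for right-angled hexagons}\label{hex}

\subsection{Standard hexagons}

A \emph{hexagon} is a positive family of three axes $(x_i,y_i)$, $i\in\mathbb Z/3$. Its $i$-th side is the pair $(i,i+1)$. In the Siegel space this is the notion of Section \ref{siegel}. Put
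\[
\UU=\{u\in U^{>0}\mid\pi(u)=\one\}.
\]
This is an analytic manifold on which $K$ acts by conjugation. In tube type it is a point.

\begin{definition}
A hexagon is \emph{standard} if $(x_1,x_2,x_3)=(\infty,0,u\cdot0)$ with $u\in\UU$. We write $\mathcal H^{st}$ for the set of standard hexagons.
\end{definition}

By (P1) and (P2), every hexagon is $m\cdot H$ with $m\in G$ and $H$ standard, and $m$ is unique up to right multiplication by $K$.

Fix $u\in\UU$. Using Lemma \ref{framelem}(i) we define frames $f_i$ at $(i,i+1)$ and elements $u_i\in U^{>0}$ by
\[
f_1=1,\qquad f_3=f_1u_1w,\qquad f_2=f_3u_3w,\qquad x_{i+2}=f_iu_i\cdot0 .
\]
Since $f_{i+1}u_{i+1}w$ is a frame at $(i,i+1)$, it equals $f_i\lambda_i$ with $\lambda_i\in L$. Put $v_i=\pi(u_i)\in\Omega$. All these objects depend analytically and $K$-equivariantly on $u$.

\begin{lem}\label{stlem}
Put $T_i=T(f_i)$. Then $H\mapsto(u,T_1,T_2,T_3)$ is a $K$-equivariant bijection $\mathcal H^{st}\to\UU\times\Omega^3$, and
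\[
S(f_i)=\lambda_i\cdot\sigma(v_{i+1}+T_{i+1}).
\]
\end{lem}

\begin{proof}
The vector $T_i$ determines the class of $y_i$. By \eqref{affine}, the frame $f_iu_i$ at $(i,i+2)$ has $T(f_iu_i)=v_i+T_i$. So the family is positive exactly when all $T_i$ lie in $\Omega$. Furthermore $S(f_i\lambda_i)=\sigma(T(f_{i+1}u_{i+1}w^2))=\sigma(v_{i+1}+T_{i+1})$, and we conclude by \eqref{change}.
\end{proof}

We use this bijection to regard $\mathcal H^{st}$ as an analytic manifold.

\begin{example}\label{sphex}
For $\Sp(2n,\R)$ we have $\lambda_i=1$ and $v_i=\Id$. The standard hexagons are the sextuples
\[
\big(\infty,\ -T_1,\ 0,\ (\Id+T_2)^{-1},\ \Id,\ \Id+T_3^{-1}\big).
\]
By \eqref{change} the matrix $T(f_i)S(f_i)^{-1}=T_i(\Id+T_{i+1})$ is conjugate to $A^2$, where $A$ is the parameter of a balanced frame for the $i$-th side. Its eigenvalues are thus the numbers $\sinh^2(\ell_j/2)$.
\end{example}

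\subsection{Arc coordinates for hexagons}

A hexagon is thus a system of three segments $[S(f_i),T_i]$ in $\Omega$, in which the end of one segment determines the beginning of another. We first uncouple the segments. We then restore the coupling gradually, moving each segment rigidly.

\begin{thm}\label{hexthm}
There are a $K$-equivariant analytic diffeomorphism
\[
\UU\times\Omega^3\to\mathcal H^{st},\qquad(u,A)=(u,A_1,A_2,A_3)\mapsto H(u,A),
\]
which preserves the coordinate $u$, and analytic maps $g_1,g_2,g_3:\UU\times\Omega^3\to G$ such that:
\begin{itemize}
\item[(i)] $g_i(u,A)$ is a balanced frame with parameter $A_i$ for the $i$-th side of $H(u,A)$;
\item[(ii)] $g_i(kuk^{-1},k\cdot A)=k\,g_i(u,A)\,k^{-1}$ for all $k\in K$.
\end{itemize}
In particular, hexagons up to $G$ are parametrized by $(\UU\times\Omega^3)/K$.
\end{thm}

\begin{proof}
Write $\phi_i(T)=\lambda_i\cdot\sigma(T)$. This is an order-reversing isometry of $\Omega$. For $t\in[0,1]$ and $(T_1,T_2,T_3)\in\Omega^3$ put
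\[
S_i=\phi_i(v_{i+1}+tT_{i+1}).
\]
At $t=1$ this is $S(f_i)$. At $t=0$ it is the constant $S_i^0=\phi_i(v_{i+1})$.

\emph{The differential equation.} Consider paths $T_i(t)$ such that
\begin{equation}\label{ode}
\dot T_i=Y_{S_i,T_i}(\dot S_i)\cdot T_i,\qquad\text{where }\ \dot S_i=d\phi_i\big(T_{i+1}+t\,\dot T_{i+1}\big)
\end{equation}
and $d\phi_i$ is taken at $v_{i+1}+tT_{i+1}$. This is a linear system
\[
\dot T_i=Q_i\dot T_{i+1}+r_i
\]
for the three velocities, with coefficients analytic in $(t,u,T)$. For $t=0$ we have $Q_i=0$. For $t>0$ and $v\neq0$, parts (iii) and (i) of Lemma \ref{conelem} give
\[
|Q_iv|_{T_i}=|d\phi_i(tv)|_{S_i}=|tv|_{v_{i+1}+tT_{i+1}}<|tv|_{tT_{i+1}}=|v|_{T_{i+1}}.
\]
So the linear system has a unique solution. Thus \eqref{ode} is an analytic ordinary differential equation on $\Omega^3$, with time $t\in[0,1]$ and parameter $u$.

\emph{The segments move rigidly.} Along a solution put $Y_i(t)=Y_{S_i,T_i}(\dot S_i)$. Then $\dot S_i=Y_i\cdot S_i$ and $\dot T_i=Y_i\cdot T_i$. If $N_i(t)\in L$ solves $\dot N_iN_i^{-1}=Y_i$, it follows that
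\begin{equation}\label{rigid}
N_i(t)^{-1}\cdot\big(S_i(t),T_i(t)\big)\quad\text{does not depend on }t.
\end{equation}

\emph{Solutions exist on $[0,1]$.} By \eqref{rigid}, along a given solution there is a constant $c>1$ with $c^{-1}S_i\leq T_i\leq cS_i$ for all $i$. Since $\phi_i$ reverses the order, $S_i\leq S_i^0$, and hence $T_i\leq cS_i^0$. Using this bound for $T_{i+1}$ in the definition of $S_i$ gives
\[
c^{-1}\phi_i\big(v_{i+1}+cS_{i+1}^0\big)\ \leq\ T_i\ \leq\ cS_i^0 .
\]
These inequalities define a compact subset of $\Omega^3$. So every solution, started at any time, extends to all of $[0,1]$. Therefore $(u,T(0))\mapsto(u,T(1))$ is an analytic diffeomorphism of $\UU\times\Omega^3$.

\emph{The coordinates.} Given $(u,A)$, start from
\[
N_i(0)=[S_i^0][A_i],\qquad T_i(0)=N_i(0)\cdot A_i=[S_i^0][A_i]^2\cdot\one .
\]
The map $(u,A)\mapsto(u,T(0))$ is an analytic diffeomorphism, and $N_i(0)\cdot A_i^{-1}=S_i^0$. Let $H(u,A)$ be the standard hexagon with data $(u,T(1))$, and put $g_i(u,A)=f_iN_i(1)$. The constant pair in \eqref{rigid} is $(A_i^{-1},A_i)$, so (i) follows from \eqref{change}. The equation \eqref{ode} and the initial conditions are $K$-equivariant. This gives (ii) and the equivariance of $H$.
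\end{proof}

\section{Discussion of the parameters}\label{disc}

The eigenvalues of the parameters $A_i$ are explicit, but their relative position is defined by a flow. In the Siegel space there is a second parametrization in which the angles are algebraic too.

Let $X$ be a real diagonalizable matrix with positive eigenvalues. Its \emph{eigenflag} consists of the sums of the eigenspaces with eigenvalue at least $s$, for $s>0$. Let $\sym(X)$ be the unique symmetric matrix with the same eigenvalues and the same eigenflag. Equivalently, $\sym(X)=kDk^{-1}$ whenever $k\in\OO(n)$ and $k^{-1}Xk$ is upper triangular with weakly decreasing diagonal $D$. Since $\OO(n)$ is compact, $\sym$ is continuous.

\begin{thm}\label{algthm}
In the notation of Example \ref{sphex}, the map
\[
(T_1,T_2,T_3)\ \longmapsto\ \Big(\sym\big(T_i(\Id+T_{i+1})\big)\Big)_{i=1,2,3}
\]
is an $\OO(n)$-equivariant semialgebraic homeomorphism of $\Sym^+(n,\R)^3$.
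\end{thm}

\begin{proof}
Fix $D\in\Omega$, and work in an orthonormal basis in which $D=\diag(d_1,\dots,d_n)$ with $d_1\geq\dots\geq d_n$. Write $S\in\Omega$ as $CC^\top$, with $C$ upper triangular with positive diagonal, and put $\Phi_D(S)=CDC^\top$. For $T\in\Omega$ the matrix $C^{-1}(TS^{-1})C=C^{-1}TC^{-\top}$ is symmetric, and $C$ preserves the eigenflag of $D$. Hence
\[
\sym(TS^{-1})=D\iff C^{-1}TC^{-\top}=D\iff T=\Phi_D(S).
\]

The map $\Phi_D$ does not increase distances. Indeed, if $\dot C=CZ$, then
\[
|\dot S|_S^2=4\sum_jZ_{jj}^2+2\sum_{j<k}Z_{jk}^2 .
\]
Passing from $S$ to $\Phi_D(S)$ replaces $C$ by $CD^{1/2}$. This multiplies $Z_{jk}$ by $(d_k/d_j)^{1/2}$, which is at most $1$ for $j\leq k$.

The preimages of $(D_1,D_2,D_3)$ are thus the fixed points of the map
\[
\Psi:\Omega^3\to\Omega^3,\qquad\Psi(T)_i=\Phi_{D_i}\big((\Id+T_{i+1})^{-1}\big).
\]
By Lemma \ref{conelem}(i), $\Psi$ strictly decreases the distance between distinct points. So it has at most one fixed point. Choose $c$ with $c^{-1}\Id\leq D_i\leq c\,\Id$ for all $i$. Then $c^{-1}S\leq\Phi_{D_i}(S)\leq cS$, so $\Psi$ preserves the compact set given by $(c+c^2)^{-1}\Id\leq T_i\leq c\,\Id$. A point of this set that minimizes the distance from $T$ to $\Psi(T)$ is fixed.

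The map of the theorem is therefore a continuous bijection, hence a homeomorphism by invariance of domain. It is equivariant and semialgebraic by its definition.
\end{proof}

For $n=2$, a hexagon up to $\PSp(4,\R)$ is thus given by the vectorial lengths of three alternating sides and by three lines in $\R^2$, up to $\OO(2)$. A line is forgotten when the two entries of the corresponding length agree.

\begin{remark}
Bijectivity in Theorem \ref{algthm} is a first order statement. By the Tarski--Seidenberg principle it holds over every real closed field, and so in the non-Archimedean Siegel spaces of \cite{BP17}. On the other hand, the factor $C$ need not converge when two eigenvalues of $D$ merge. This is why we glue with the frames of Theorem \ref{hexthm}, for which we have no closed formula.
\end{remark}

\section{Reflections in the Siegel space}\label{refl}

Let $\PSp^\pm(2n,\R)$ be the group of symplectic and antisymplectic matrices, modulo $\pm\Id$. A \emph{reflection} is the class of an antisymplectic matrix with square $\Id$. Following \cite{Mag}, we call $\rho:W_3\to\PSp^\pm(2n,\R)$ \emph{maximal} if there is a right-angled hexagon with the following property. Each $\rho(s_i)$ is a reflection that fixes the endpoints of the $i$-th side, exchanges $x_i$ with $y_i$, and exchanges $x_{i+1}$ with $y_{i+1}$. We write $\chi^{\max}(W_3,\PSp^\pm(2n,\R))$ for the space of these representations up to conjugation by $\PSp(2n,\R)$.

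For $A\in\Sym^+(n,\R)$ put $C=(\Id+A^2)^{-1/2}$ and
\[
R_A=\begin{pmatrix}-AC&C\\C&AC\end{pmatrix}.
\]
Diagonalizing $A$, one checks that $R_A$ is an antisymplectic involution that exchanges $\infty$ with $-A$ and $0$ with $A^{-1}$. It fixes $-A\pm C^{-1}$, which are the endpoints of the common perpendicular of \eqref{balanced}.

\begin{thm}\label{W3thm}
Let $M_1,M_2,M_3\in\Sym^*(n,\R)$ have polar decompositions $M_i=A_ik_i$, and let $g_i=g_i(A_1,A_2,A_3)$ be the frames of Theorem \ref{hexthm}. The formula
\[
\rho(s_i)=g_iR_{A_i}k_ig_i^{-1}
\]
induces a homeomorphism
\[
\big(\Sym^*(n,\R)/\{\pm1\}\big)^3\big/\OO(n)\ \longrightarrow\ \chi^{\max}(W_3,\PSp^\pm(2n,\R)).
\]
This space has $(\lfloor n/2\rfloor+1)^3$ connected components.
\end{thm}

\begin{proof}
We first show that a maximal $\rho$ determines its hexagon. Move $(x_i,y_i)$ to $(\infty,0)$, so that $0<x_{i+1}<y_{i+1}<x_{i-1}<y_{i-1}$. An antisymplectic matrix that exchanges $0$ and $\infty$ acts by $X\mapsto lX^{-1}l^\top$, and so reverses the order of $\Omega$. Hence
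\[
\rho(s_{i-1}s_i)\,x_{i+1}=\rho(s_{i-1})\,y_{i+1}>\rho(s_{i-1})\,x_{i-1}=y_{i-1}>x_{i+1}.
\]
The element $\rho(s_{i-1}s_i)$ fixes $0$ and $\infty$. By Lemma \ref{conelem}(ii) it is Shilov hyperbolic, with attracting point $x_i$ and repelling point $y_i$. So the hexagon is unique and depends continuously on $\rho$.

We may therefore assume that the hexagon is the standard hexagon $H(A)$, and divide by $\OO(n)$ at the end. By Lemma \ref{ballem}, the stabilizer of \eqref{balanced} in $\Sp(2n,\R)$ is the centralizer of $A$ in $\OO(n)$. So the antisymplectic matrices that make the exchanges required of $\rho(s_i)$ are the matrices $g_iR_{A_i}k_ig_i^{-1}$, where $k_i\in\OO(n)$ commutes with $A_i$. They all fix the endpoints of the $i$-th side. Such a matrix is an involution exactly when $k_i^2=\Id$. The two conditions on $k_i$ together say that $A_ik_i$ is symmetric, and $\rho(s_i)$ determines $k_i$ up to sign. Both directions of this correspondence are continuous and $\OO(n)$-equivariant.

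Finally, the components of $\Sym^*(n,\R)/\{\pm1\}$ are indexed by unordered signatures, and conjugation preserves each of them.
\end{proof}

\section{Parameters for maximal and positive representations}\label{reps}

\subsection{The axes of a representation}

Let $G$ be as in Section \ref{pos}, and let $\B$ be the set of boundary components of the universal cover $\widetilde\Sigma$. A finite area hyperbolization of the interior of $\Sigma$ identifies $\B$ with the dense set of cusps in the circle. This gives $\B$ a cyclic order. For $b\in\B$, let $c_b$ be the generator of its stabilizer for which $(b,d,c_bd)$ is cyclically ordered for all $d\neq b$.

\begin{definition}
Let $\Hom^+(\Gamma,G)$ be the set of representations $\rho$ that admit a positive equivariant map $\B\to\F$ and for which every $\rho(c_b)$ is loxodromic. Let $\chi^+(\Gamma,G)$ be its quotient by conjugation.
\end{definition}

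In tube type, $\chi^+(\Gamma,G)=\chiS(\Gamma,G)$. Indeed, by \cite[Theorem 8]{BIW10} a representation is maximal if and only if it admits a left continuous equivariant map $S^1\to\F$ that sends cyclically ordered triples to maximal triples. Such a map restricts to a positive map on $\B$. Conversely, the left limits of a positive map on $\B$ define such a map. They exist because bounded monotone sequences in $V$ converge.

\begin{lem}\label{attrlem}
Let $\rho\in\Hom^+(\Gamma,G)$, and let $x_b$ be the attracting flag of $\rho(c_b)$. Then $x:\B\to\F$ is positive.
\end{lem}

\begin{proof}
Take diamonds with respect to some positive equivariant map. We claim that $x_b\in\Diamond(d_0,d_3)$ whenever $(d_0,b,d_3)$ is cyclically ordered. Choose $d_1,d_2,d,d'$ such that $(d_0,d_1,b,d_2,d_3)$ and $(b,d,d')$ are cyclically ordered. The open set $\Diamond(d,d')$ contains a flag $z$ transverse to the repelling flag of $\rho(c_b)$. For large $m$, (P4) gives
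\[
\rho(c_b)^mz\in\Diamond(c_b^md,c_b^md')\subset\Diamond(d_1,d_2).
\]
The limit $x_b$ then lies in $\Diamond(d_0,d_3)$, again by (P4).

Now let $(b_1,\dots,b_k)$ be cyclically ordered. Choose a cyclically ordered tuple of the form $(d_1,b_1,d_1',\dots,d_k,b_k,d_k')$. By the claim and Lemma \ref{framelem}(ii), we can insert each $x_{b_j}$ between the images of $d_j$ and $d_j'$ and keep a positive tuple. Its subtuple $(x_{b_1},\dots,x_{b_k})$ is positive.
\end{proof}

\begin{lem}\label{boundarylem}
Let $\rho:\Gamma\to G$ be any representation and let $x:\B\to\F$ be positive and equivariant. Let $g$ be a frame at $(b,b')$. The following are equivalent:
\begin{itemize}
\item[(i)] $\rho(c_b)$ is loxodromic with attracting flag $x_b$;
\item[(ii)] $\rho(c_b)$ preserves an axis $(x_b,y)$ with $-\pi(g^{-1}y)\in\Omega$.
\end{itemize}
In this case $y$ is equivalent to the repelling flag of $\rho(c_b)$.
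\end{lem}

\begin{proof}
The element $\rho(c_b)g$ is a frame at $(b,c_bb')$. By Lemma \ref{framelem} we get $g^{-1}\rho(c_b)g=ul$ with $u\in U^{>0}$ and $l\in L$. Put $T=-\pi(g^{-1}y)$. By \eqref{affine}, the axis $(x_b,y)$ is invariant exactly when
\begin{equation}\label{fixed}
l\cdot T=T+\pi(u).
\end{equation}
If (i) holds, then $l$ is expanding and \eqref{fixed} has the unique solution $T=\sum_{m\geq1}l^{-m}\cdot\pi(u)$. This lies in $\Omega$, and by uniqueness it corresponds to the repelling flag. If (ii) holds, then \eqref{fixed} gives $l\cdot T>T$ with $T\in\Omega$. So $l$ is expanding by Lemma \ref{conelem}(ii).
\end{proof}

By the two lemmas, the attracting and repelling flags of any $\rho\in\Hom^+(\Gamma,G)$ form a positive family of axes indexed by $\B$. Hence every oriented essential arc $a$ has a length $\ell_a(\rho)$, which does not depend on a decomposition of $\Sigma$.

\subsection{Gluing hexagons}

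Fix a hexagon decomposition, with arcs $E$ and hexagons $F$. Number the three boundary segments of each hexagon so that each lift $\eta$ meets a cyclically ordered triple $(b_1,b_2,b_3)$ of $\B$. The $i$-th side of $\eta$ is the arc from $b_i$ to $b_{i+1}$. Each $a\in E$ occurs twice as a side. We call these occurrences side $i(a)$ of $h(a)$ and side $i'(a)$ of $h'(a)$, and we orient $a$ by the first. Possibly $h(a)=h'(a)$. The group $K^F$ acts on $\UU^F\times L^E$ by
\begin{equation}\label{action}
u_h\mapsto k_h^{-1}u_hk_h,\qquad M_a\mapsto k_{h(a)}^{-1}M_ak_{h'(a)}.
\end{equation}

\begin{lem}\label{locallem}
A map $x:\B\to\F$ is positive if it is positive on the four elements met by any two adjacent hexagons of $\widetilde\Sigma$.
\end{lem}

\begin{proof}
The graph dual to the lifted decomposition is a tree. So every finite subset of $\B$ is met by a finite connected union of hexagons, which can be built by attaching one hexagon at a time. Each step inserts one element between two consecutive elements $b'$ and $b$. By Lemma \ref{framelem}, the frames at $(b,b')$ are the same for the union built so far, for its hexagon containing this side, and for the quadruple around this side. Hence Lemma \ref{framelem}(ii) applies at each step.
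\end{proof}

\begin{thm}\label{mainthm}
The set $\Hom^+(\Gamma,G)$ is open in $\Hom(\Gamma,G)$, and there is a homeomorphism
\[
\chi^+(\Gamma,G)\ \cong\ (\UU^F\times L^E)\big/K^F,
\]
induced by a $K^F$-equivariant analytic diffeomorphism. Suppose that $\rho$ has coordinates $(u_h,M_a)$, and write $M_a=[A_a]^2k_a$ with $A_a\in\Omega$ and $k_a\in K$. Then:
\begin{itemize}
\item[(i)] the eigenvalues of $A_a$ are the entries of $\sinh(\ell_a(\rho)/2)$;
\item[(ii)] the attracting flags of a lift of $h$ form a triple in the $G$-orbit of $(\infty,0,u_h\cdot0)$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas \ref{attrlem} and \ref{locallem}, a representation lies in $\Hom^+(\Gamma,G)$ exactly when finitely many elements are loxodromic and finitely many quadruples of attracting flags are positive. These are open conditions.

A representation $\rho\in\Hom^+(\Gamma,G)$ attaches a hexagon $H_\eta$ to each hexagon $\eta$ of $\widetilde\Sigma$. A \emph{marking} of $\rho$ is a map $\eta\mapsto m_\eta\in G$ such that $m_{\gamma\eta}=\rho(\gamma)m_\eta$ and every $m_\eta^{-1}H_\eta$ is standard. Since $\Gamma$ acts freely on the hexagons of $\widetilde\Sigma$, marked representations form an analytic principal $K^F$-bundle $\mathcal M$ over $\Hom^+(\Gamma,G)$. The group $G$ acts freely on $\mathcal M$. For a fixed $\eta_0$, the condition $m_{\eta_0}=1$ defines a global slice. So $\mathcal M/G$ is an analytic manifold, and its quotient by $K^F$ is $\chi^+(\Gamma,G)$. We construct an equivariant analytic diffeomorphism $\mathcal M/G\to\UU^F\times L^E$.

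\smallskip
\emph{From representations to parameters.} Let $\eta$ be a lift of $h\in F$. By Theorem \ref{hexthm} we can write $m_\eta^{-1}H_\eta=H(u_h,A_h)$ for unique $u_h\in\UU$ and $A_h\in\Omega^3$. These do not depend on the lift. Write $g_{h,i}=g_i(u_h,A_h)$.

Consider a lift of $a\in E$, running from $b$ to $b'$, with adjacent hexagons $\eta$ and $\eta'$ over $h=h(a)$ and $h'=h'(a)$. Put $i=i(a)$ and $i'=i'(a)$. Then $m_\eta g_{h,i}$ is a balanced frame at $(b,b')$, and $m_{\eta'}g_{h',i'}$ is a balanced frame at $(b',b)$. By Lemma \ref{ballem} there is a unique $k_a\in K$ with
\begin{equation}\label{glue}
m_{\eta'}\,g_{h',i'}=m_\eta\,g_{h,i}\,k_a\,w,
\end{equation}
and it satisfies
\begin{equation}\label{match}
A_{h',i'}=\iota(k_a^{-1}\cdot A_{h,i}).
\end{equation}
It does not depend on the lift. Put $M_a=[A_{h,i}]^2k_a$.

The parameters $(u_h,M_a)$ are $G$-invariant analytic functions on $\mathcal M$, and (i) and (ii) hold by construction. Replacing $m_\eta$ by $m_\eta k_h$ replaces $(u_h,A_h)$ by $(k_h^{-1}u_hk_h,k_h^{-1}\cdot A_h)$. By Theorem \ref{hexthm}(ii) it multiplies the frames $m_\eta g_{h,i}$ on the right by $k_h$. Since $w$ commutes with $K$, the parameters change by \eqref{action}.

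\smallskip
\emph{From parameters to representations.} Let $(u_h,M_a)$ be arbitrary. The Cartan decomposition of $M_a$ determines $A_{h(a),i(a)}$ and $k_a$, and we define $A_{h'(a),i'(a)}$ by \eqref{match}. Each side of each hexagon has now received exactly one element of $\Omega$. Theorem \ref{hexthm} provides hexagons $H(u_h,A_h)$ and frames $g_{h,i}$.

Since the dual graph is a tree, the equations \eqref{glue} have a unique solution $(m_\eta)$ with $m_{\eta_0}=1$. For $\gamma\in\Gamma$ the family $(m_{\gamma\eta})$ solves the same equations. Hence $m_{\gamma\eta}=\rho(\gamma)m_\eta$ for a unique homomorphism $\rho$. Both $\rho$ and the $m_\eta$ depend analytically on the parameters.

Put $H_\eta=m_\eta H(u_h,A_h)$. Let $\eta$ and $\eta'$ be adjacent as above, and let $g'$ be the common value of the two sides of \eqref{glue}. By Lemma \ref{ballem} and \eqref{match}, $g'$ is a balanced frame at $(b',b)$ for both $H_\eta$ and $H_{\eta'}$, with the same parameter. So the two hexagons assign the same axis to $b$, and the same axis to $b'$. The hexagons meeting a given element of $\B$ form a chain of adjacent hexagons. We therefore get a well defined equivariant family of axes $(x_b,y_b)_{b\in\B}$.

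If $d'$ is the third element of $\B$ met by $\eta'$, then $x_{d'}\in g'U^{>0}\cdot0$. By Lemma \ref{framelem}(ii), $x$ is positive on the four elements met by $\eta\cup\eta'$. By Lemma \ref{locallem}, $x$ is positive. Lemma \ref{boundarylem} now shows that each $\rho(c_b)$ is loxodromic, with attracting flag $x_b$ and with repelling flag equivalent to $y_b$. Thus $\rho\in\Hom^+(\Gamma,G)$, its hexagons are the $H_\eta$, and $(m_\eta)$ is a marking.

By construction this marked representation has the parameters we started from. Conversely, the parameters of a marked representation determine the $A_h$ by \eqref{match}, and then determine the marking up to $G$ by \eqref{glue}. So the two constructions are inverse to each other.
\end{proof}

\subsection{The lengths of the arcs}

\begin{cor}\label{spcor}
Let $G$ be $\Sp(2n,\R)$ or $\PSp(2n,\R)$, with $L$ and $K$ as in Example \ref{spex}. Then $\chiS(\Gamma,G)\cong L^E/K^F$, and the singular values of $M_a$ are the entries of $\sinh(\ell_a/2)$. The vectorial length map
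\[
(\ell_a)_{a\in E}:\chiS(\Gamma,G)\to\overline{\mathfrak a}^{\,E}
\]
is proper, and is surjective on each connected component. Over the set where each $\ell_a$ has distinct entries, it is a trivial bundle with compact fibre of dimension $2n(n-1)|\chi(\Sigma)|$.
\end{cor}

\begin{proof}
Here $\UU$ is a point and $[A]^2=A$. So the first claim follows from Theorem \ref{mainthm} and Proposition \ref{lengthprop}. Properness and surjectivity follow from the polar decomposition. When the singular values are distinct, the pair $(k,k')$ in $M_a=k\diag(\sinh(\ell_a/2))k'^{-1}$ is unique up to the finite group $Z$ of diagonal elements of $K$. This trivializes the map, with fibre $((K\times K)/Z)^E/K^F$. The group $K^F$ acts with finite stabilizers, so the fibre has dimension $(2|E|-|F|)\dim K$.
\end{proof}

For a pair of pants and $\PSp(4,\R)$, the ten dimensions thus split into six lengths and four angles.

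Now let $G$ be split and adjoint, of rank $r$, and let $\F$ be the full flag variety. Then $\chi^+(\Gamma,G)$ is the Hitchin component of the surface with boundary \cite{FG06,LM09}. The group $K$ is trivial and $L\cong\Omega=\R_{>0}^r$. Theorem \ref{mainthm} becomes the following statement.

\begin{cor}\label{hitchin}
For $G$ split and adjoint, the map $\rho\mapsto\big((u_h)_{h\in F},(\ell_a)_{a\in E}\big)$ is an analytic diffeomorphism from $\chi^+(\Gamma,G)$ onto $\UU^F\times(\R_{>0}^r)^E$.
\end{cor}

\subsection{All Hermitian groups}

\begin{thm}\label{hermthm}
Let $G$ be a connected simple Hermitian Lie group with finite centre. Let $(\infty,0,z)$ be a maximal triple in its Shilov boundary. Let $K$ be the stabilizer of this triple and $L$ the stabilizer of $(\infty,0)$. Then $\chiS(\Gamma,G)\cong L^E/K^F$, with lengths as in Theorem \ref{mainthm}.
\end{thm}

\begin{proof}
In tube type this is Theorem \ref{mainthm}. In general we use three standard facts \cite[Section 4]{BIW09}. The maximal subdomains of tube type are conjugate under $G$. Two transverse points lie in the Shilov boundary of exactly one of them. This boundary contains every point that forms a maximal triple with the two.

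Let $\mathcal D$ be the subdomain determined by $(\infty,0)$, and let $G_0\supset L$ be its stabilizer. By these facts, the boundary map of a maximal representation takes values in the boundary of a single maximal subdomain of tube type. So the representation is conjugate into $G_0$, as in \cite[Theorem 5]{BIW10}.

The subdomain $\mathcal D$ contains a maximal polydisk of the ambient domain. In either domain, an element of $G_0$ is Shilov hyperbolic exactly when its Jordan projection translates in every factor of this polydisk. The attracting and repelling points are then the same in both domains. Hence a maximal Shilov hyperbolic representation determines its subdomain continuously, as the one through the two fixed points of a peripheral element. It follows that $\chiS(\Gamma,G)=\chiS(\Gamma,G_0)$.

Finally $G_0=G_1K$, where $G_1$ is the connected noncompact simple factor of $G_0$ and is of tube type. The compact group $K$ normalizes $G_1$, preserves its cone, and fixes $\one$ when $z=\exp(\one)\cdot0$. Hence it centralizes the image of $q$. It also normalizes $\mathfrak p$, because $\tau$ is conjugation by $w$ in tube type. So (P1)--(P4) and the decomposition $L=\exp(\mathfrak p)K$ pass from $G_1$ to $G_0$, and the proof of Theorem \ref{mainthm} applies to $G_0$ unchanged.
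\end{proof}

\subsection{The set $\chi^{\mathcal S}$}

Let $\Sigma$ be a pair of pants, cut along its three seams, and let $G=\PSp(2n,\R)$. The group $W_3$ acts on $\widetilde\Sigma$, with $s_i$ acting as the reflection in the $i$-th side of $\eta_0$. It permutes the hexagons simply transitively, and $\Gamma$ is the subgroup of words of even length. For $n=2$, Magnani's set $\chi^{\mathcal S}$ consists of the restrictions to $\Gamma$ of maximal representations of $W_3$.

To describe the restriction map we use mirror image coordinates on the second hexagon. Let $J=\diag(-\Id,\Id)$. Let $H^*(A)$ be the hexagon with axes $(Jy_i,Jx_i)$, taken in the reverse cyclic order, where $(x_i,y_i)$ are the axes of $H(A)$. By \eqref{balanced},
\[
g_i^*(A)=Jg_i(A)R_{A_i}w
\]
is a balanced frame of $H^*(A)$ at $(i+1,i)$ with parameter $A_i$. These frames are analytic and $K$-equivariant. Every hexagon is $m\cdot H^*(A)$, with $(m,A)$ unique up to $K$. The proof of Theorem \ref{mainthm} uses nothing else about standard hexagons. So we may run it with $(H,g_i)$ on the hexagon covered by $\eta_0$, which we take as $h(a)$ for all three arcs, and with $(H^*,g_i^*)$ on the other.

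\begin{prop}\label{chiSprop}
In these coordinates, restriction from $W_3$ to $\Gamma$ is the map
\[
\big(\Sym^*(n,\R)/\{\pm1\}\big)^3\big/\OO(n)\ \longrightarrow\ \big(\GL(n,\R)/\{\pm1\}\big)^3\big/\OO(n)^2
\]
induced by the inclusion of symmetric matrices.
\end{prop}

\begin{proof}
Let $M_i=A_ik_i$ be symmetric, and let $\rho$ be the representation of $W_3$ given by Theorem \ref{W3thm}. Since $k_i$ commutes with $A_i$, \eqref{match} gives both hexagons the parameters $A_i$. Equation \eqref{glue} becomes $m_{\eta'}=m_\eta\,\rho(s_i)J$. Its solution is $m_{s\eta_0}=\rho(s)$ for words $s$ of even length, and $m_{s\eta_0}=\rho(s)J$ for words of odd length. So the representation with coordinates $(M_1,M_2,M_3)$ is $\rho|_\Gamma$.
\end{proof}

\begin{remark}
For $n=2$ the eight components of $\chi^{\max}(W_3,\PSp^\pm(4,\R))$ are indexed by the signs of $\det M_i$. The four components of $\chiS(\Gamma,\PSp(4,\R))$ are indexed by these signs up to a simultaneous change. If the $M_i$ are diagonal, multiplying all three by $\diag(-1,1)$ changes the three signs and does not change the restriction to $\Gamma$. So the eight components found in \cite[Section 7]{Mag} have images that meet in pairs, and the subset $\chi^{\mathcal S}$ itself has four connected components.
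\end{remark}

\begin{thebibliography}{AGRW}

\bibitem[AGRW]{AGRW} D. Alessandrini, O. Guichard, E. Rogozinnikov and A. Wienhard, \emph{Noncommutative coordinates for symplectic representations}, arXiv:1911.08014.

\bibitem[Bou93]{Bou93} P. Bougerol, \emph{Kalman filtering with random coefficients and contractions}, SIAM J. Control Optim. 31 (1993), 942--959.

\bibitem[BIW09]{BIW09} M. Burger, A. Iozzi and A. Wienhard, \emph{Tight homomorphisms and Hermitian symmetric spaces}, Geom. Funct. Anal. 19 (2009), 678--721.

\bibitem[BIW10]{BIW10} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010), 517--566.

\bibitem[BP17]{BP17} M. Burger and M. B. Pozzetti, \emph{Maximal representations, non-Archimedean Siegel spaces, and buildings}, Geom. Topol. 21 (2017), 3539--3599.

\bibitem[FP20]{FP20} F. Fanoni and M. B. Pozzetti, \emph{Basmajian-type inequalities for maximal representations}, J. Differential Geom. 116 (2020), 405--458.

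\bibitem[FK94]{FK94} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[GS15]{GS15} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015), 487--633.

\bibitem[GLW]{GLW} O. Guichard, F. Labourie and A. Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem[GRW]{GRW} O. Guichard, E. Rogozinnikov and A. Wienhard, \emph{Parametrizing spaces of positive representations}, arXiv:2210.11605.

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. 239 (2025); arXiv:2208.10114.

\bibitem[HS]{HS} Y. Huang and Z. Sun, \emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential}, arXiv:1901.02032.

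\bibitem[LM09]{LM09} F. Labourie and G. McShane, \emph{Cross ratios and identities for higher Teichm\"uller--Thurston theory}, Duke Math. J. 149 (2009), 279--345.

\bibitem[Luo07]{Luo07} F. Luo, \emph{On Teichm\"uller spaces of surfaces with boundary}, Duke Math. J. 139 (2007), 463--482.

\bibitem[Mag]{Mag} M. Magnani, \emph{Arc coordinates for maximal representations}, arXiv:2405.10065.

\bibitem[Str15]{Str15} T. Strubel, \emph{Fenchel--Nielsen coordinates for maximal representations}, Geom. Dedicata 176 (2015), 45--86.

\bibitem[Ush99]{Ush99} A. Ushijima, \emph{A canonical cellular decomposition of the Teichm\"uller space of compact surfaces with boundary}, Comm. Math. Phys. 201 (1999), 305--326.

\end{thebibliography}

\end{document}
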